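\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\I}{\mathcal{I}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[IDLA on the percolation cluster]{IDLA on the Supercritical Percolation Cluster via a Mean Value Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shellef's theorem that internal diffusion limited aggregation (IDLA) on the supercritical percolation cluster in $\mathbb{Z}^d$ fills a Euclidean ball of asymptotically full volume. A telescoping sum turns the weak Harnack inequality into a mean value inequality with the sharp constant, and a product supermartingale turns that into the inner bound. No continuity estimate and no limit theorem for the Green function or the exit time is needed.
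\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and discussion}

In IDLA, particles leave a fixed vertex of a graph one after another, and each performs a random walk until it finds an unoccupied vertex, where it stays. The model goes back to Diaconis and Fulton \cite{DF}. Lawler, Bramson and Griffeath \cite{LBG} proved that on $\mathbb{Z}^d$ the occupied set is asymptotically a Euclidean ball. On the supercritical percolation cluster, the inner bound is due to Shellef \cite{She}, and the outer bound was deduced from it by Duminil-Copin, Lucas, Yadin and Yehudayoff \cite{DLYY}. This paper reproves the inner bound.

By the criterion of \cite{LBG}, $N$ particles are very likely to cover a vertex $z$ if, in some large domain, $N$ times the Green function between the origin and $z$ exceeds the expected exit time from $z$ by a factor larger than one. Shellef checks this by finding the limits of both sides. He proves that each side is equicontinuous after scaling, identifies the limits of its local averages through the invariance principle, and compares the resulting Brownian quantities. The local limit theorem of Barlow and Hambly \cite{BH} has a similar scheme.

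We compute neither side. The exit time is the sum of the Green function over the domain, so the criterion resembles the mean value inequality for a superharmonic function, and we prove that inequality for all non-negative superharmonic functions at once. Stopping the walk on a sphere of random radius gives the inequality with respect to a measure that is only weakly close to uniform. To smooth this measure we average over small balls. The weak Harnack inequality allows this at the cost of a constant factor. The main point is that if $n$ radii are used together, the costs telescope and the factor becomes $1+O(1/n)$.

Several of the devices are borrowed. The random radius is the one in the flashing process of Asselah and Gaudilli\`ere \cite{AG}. Applying the weak Harnack inequality to a function minus its minimum is the classical way to show that supersolutions are lower semicontinuous \cite[Chapter 3]{HKM}. Our supermartingale is a compact form of the counting argument of \cite{LBG}, and is related to the exponential moment bounds of \cite{AG} and the martingales of Jerison, Levine and Sheffield \cite{JLS}.

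\subsection{Assumptions and statement}

Let $d\ge2$, and let $\Gamma$ be an infinite connected subgraph of $\mathbb{Z}^d$ whose vertex set $V$ contains $\zero$. Write $B_r(x)=\{y\in V:|y-x|<r\}$, where $|\cdot|$ is the Euclidean norm, and $B_r=B_r(\zero)$. Let $X_t$ be the blind walk, which crosses each edge of $\Gamma$ at its current position with probability $1/2d$ and otherwise stays put. Set $\I(0)=\emptyset$ and $\I(n)=\I(n-1)\cup\{x_n\}$, where $x_n$ is the first vertex outside $\I(n-1)$ visited by the $n$th of a sequence of independent walks from $\zero$. The pauses of the walk have no effect on this process.

A function $h:V\to\mathbb{R}$ is superharmonic on a set if, at each vertex of the set, it is at least its average over the neighbors in $\Gamma$. For finite $D\subset V$, let $\tau_D$ be the exit time from $D$, and let $G_D(x,z)$ be the expected number of visits to $z$ before $\tau_D$, starting from $x$. We shorten $\tau_{B_r}$ and $G_{B_r}$ to $\tau_r$ and $G_r$. The function $G_D$ is symmetric and vanishes off $D\times D$, and for $x,z\in D$,
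\begin{equation}\label{eq:green}
\sum_{y\sim x}\bigl(G_D(x,z)-G_D(y,z)\bigr)=2d\,\mathbf{1}_{\{x=z\}},
\qquad
\sum_{y\in D}G_D(y,z)=E_z[\tau_D].
\end{equation}

We say that a statement holds \emph{for macroscopic balls} $B_r(x)$ if for every $A$ there is an $r_0$ such that it holds whenever $r\ge r_0$, $x\in V$ and $|x|\le Ar$. Constants in the statement may not depend on $A$. The letters $c,C$ denote positive constants that may change from line to line. We use four properties of $\Gamma$.

\begin{enumerate}
\item\label{A1} \emph{Exit point.} For the walk from $\zero$, the law of $X_{\tau_R}/R$ converges weakly to the uniform law on the unit sphere as $R\to\infty$.
\item\label{A2} \emph{Density.} The measures $R^{-d}\sum_{x\in V}\delta_{x/R}$ converge vaguely to a positive multiple of Lebesgue measure.
\item\label{A3} \emph{Exit time.} There is a $c_E$ such that $c_E^{-1}r^2\le E_x[\tau_{B_r(x)}]\le c_Er^2$ for macroscopic balls.
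\item\label{A4} \emph{Weak Harnack inequality.} There are $K>1$ and $c_H$ such that for macroscopic balls, every $h$ that is non-negative and superharmonic on $B_{Kr}(x)$ satisfies
\[
\avg_{B_r(x)}h:=\frac1{|B_r(x)|}\sum_{y\in B_r(x)}h(y)\le c_H\min_{B_r(x)}h .
\]
\end{enumerate}

\begin{thm}\label{thm:main}
Let $\Gamma$ be the infinite cluster of bond percolation on $\mathbb{Z}^d$ with $p>p_c$, conditioned to contain $\zero$, or any graph satisfying \eqref{A1}--\eqref{A4}. Then almost surely, for every $\epsilon>0$,
\[
B_{(1-\epsilon)R}\subset\I(|B_R|)\qquad\text{for all sufficiently large }R.
\]
\end{thm}

\subsection{Outline}

The next two subsections check \eqref{A1}--\eqref{A4} for the cluster. They rely on the ergodic theorem, the quenched invariance principle \cite{BB} and Barlow's Gaussian bounds \cite{Bar}. Section~\ref{sec:point} contains two pointwise bounds, one of which is the telescoping step. Section~\ref{sec:dom} proves the mean value inequality and deduces the criterion of \cite{LBG}. Section~\ref{sec:lower} proves the theorem.

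\begin{rem}
Shellef also works with a general graph satisfying four assumptions. The appendix shows that his assumptions imply ours, so Theorem~\ref{thm:main} includes that form of his result. The appendix is not needed for percolation.
\end{rem}

\subsection{Exit point and vertex density}

\begin{lem}\label{lem:A12}
The cluster almost surely satisfies \eqref{A1} and \eqref{A2}.
\end{lem}

\begin{proof}
Theorem 1.1 of Berger and Biskup \cite{BB} (see also \cite{SS,MP}) states that for almost every cluster, the linearly interpolated and diffusively rescaled blind walk from $\zero$ converges in law, uniformly on compact time intervals, to a non-degenerate isotropic Brownian motion. The exit point from the unit ball is continuous at almost every Brownian path, and its law is uniform. This gives \eqref{A1}.

Apply the multiparameter ergodic theorem \cite[Chapter 6]{Kre} to the indicator of the infinite cluster, whose mean is $\theta>0$. Almost surely, $R^{-d}|V\cap RQ|\to\theta\operatorname{vol}(Q)$ for every box $Q$ with rational corners, one of which is $\zero$. Inclusion--exclusion extends this to all rational boxes, which gives \eqref{A2}.
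\end{proof}

When measures converge vaguely to one with a bounded density, the masses of balls of a fixed radius converge uniformly over centers in a bounded set. We use this below without comment. For instance, \eqref{A2} gives $|B_r(x)|\ge cr^d$ for macroscopic balls.

\subsection{Exit time and weak Harnack inequality}

Let $Y_t$ be the simple random walk on the cluster that jumps at rate one, and let $q_t(y,z)=P_y(Y_t=z)/\deg z$, which is symmetric in $y,z$. Theorem 1 of \cite{Bar} states that there are constants $c_i=c_i(d,p)>0$ and almost surely finite random variables $S_y$ such that for $y,z\in V$ and $t\ge1\vee S_y\vee|y-z|_1$,
\begin{equation}\label{eq:gauss}
c_1t^{-d/2}e^{-c_2|y-z|_1^2/t}\le q_t(y,z)\le c_3t^{-d/2}e^{-c_4|y-z|_1^2/t}.
\end{equation}
Moreover, by (0.5) there, $\mathbb{P}_p(y\in V,\ S_y\ge n)\le C\exp(-cn^{\alpha})$ for some $\alpha>0$.

\begin{lem}
The cluster almost surely satisfies \eqref{A3} and \eqref{A4}.
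\end{lem}

\begin{proof}
By Borel--Cantelli, $S_y\le|y|^{1/2}$ for all but finitely many $y\in V$. So for macroscopic balls we have $S_y\le r$ throughout $B_r(x)$. Let $y,z\in B_r(x)$. The mean exit time of $X$ from a set is between $1$ and $2d$ times that of $Y$, so we may work with $Y$.

By \eqref{eq:gauss}, $P_y(Y_{Mr^2}\in B_r(x))\le CM^{-d/2}\le1/2$ for a large constant $M$. The Markov property then gives the upper bound in \eqref{A3}.

The rest follows from the standard lower bound for the killed walk. Let $L\ge2$, and let $\sigma$ be the exit time of $Y$ from $B_{Lr}(x)$. For a vertex $w\notin B_{Lr}(x)$ put $\ell=|z-w|_1\ge(L-1)r$. Then $q_t(z,w)\le C\ell^{-d}$ for all $t$. For $t\ge\ell$ this follows from \eqref{eq:gauss}. For $t\le\ell$ we have $q_t(z,w)\le q_\ell(z,w)$, because reaching $w$ takes $n\ge\ell$ jumps and $e^{-t}t^n/n!$ increases on $[0,n]$. By the strong Markov property at $\sigma$ and the lower bound in \eqref{eq:gauss},
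\begin{equation}\label{eq:killed}
P_y(Y_{r^2}=z,\ \sigma>r^2)\ge c_1e^{-4dc_2}r^{-d}-C\bigl((L-1)r\bigr)^{-d}\ge cr^{-d},
\end{equation}
once $L$ is fixed large enough.

Summing \eqref{eq:killed} over $z$ gives $E_x[\sigma]\ge cr^2$, which is the lower bound in \eqref{A3} for the radius $Lr$. If $h$ is non-negative and superharmonic on $B_{(L+1)r}(x)$, then optional stopping and \eqref{eq:killed} give
\[
h(y)\ge E_y\bigl[h(Y_{r^2\wedge\sigma})\bigr]\ge cr^{-d}\sum_{z\in B_r(x)}h(z)\ge c\avg_{B_r(x)}h .
\]
This is \eqref{A4} with $K=L+1$.
\end{proof}

From now on $\Gamma$ is a fixed graph satisfying \eqref{A1}--\eqref{A4}.

\section{Pointwise bounds on Green function and superharmonic functions}\label{sec:point}

The first bound is Lemma 2.1 of \cite{She} without the logarithmic loss.

\begin{lem}\label{lem:diag}
For finite $D\subset V$ and $z\in D$, we have $G_D(z,z)^2\le4d\,E_z[\tau_D]$.
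\end{lem}

\begin{proof}
Write $g=G_D(\cdot,z)$. If $u\sim v$ and $g(u)>g(v)$, sum the first identity in \eqref{eq:green} over the set $\{g\ge g(u)\}\subset D$. Edges inside this set cancel and edges leaving it contribute positive terms, so $g(u)-g(v)\le2d$. Along a self-avoiding path $z=v_0,\dots,v_m\notin D$ we therefore get
\[
g(z)^2=\sum_{i=1}^m\bigl(g(v_{i-1})^2-g(v_i)^2\bigr)\le2d\sum_{i=1}^m\bigl(g(v_{i-1})+g(v_i)\bigr)\le4d\,E_z[\tau_D].\qedhere
\]
\end{proof}

The second bound shows that the constant $c_H$ is paid only once, however many scales are used.

\begin{lem}\label{lem:tele}
Fix $n\in\mathbb{N}$ and write $r_k=K^{-k}r$. For macroscopic balls, every $h$ that is non-negative and superharmonic on $B_r(x)$ satisfies
\[
\sum_{k=1}^n\ \avg_{B_{r_k}(x)}h\le(n+c_H)\,h(x).
\]
\end{lem}

\begin{proof}
Let $m_k$ be the minimum of $h$ on $B_{r_k}(x)$, so that $0\le m_0\le\dots\le m_n\le h(x)$. Applying \eqref{A4} to $h-m_{k-1}$ gives
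\[
\avg_{B_{r_k}(x)}h\le m_{k-1}+c_H(m_k-m_{k-1})\le h(x)+c_H(m_k-m_{k-1}).
\]
Now sum over $k$.
\end{proof}

\section{Domination of Green function}\label{sec:dom}

\subsection{Mean value inequality}

\begin{lem}\label{lem:mean}
Let $0<\epsilon<1$. For all large $R$, every $h:V\to[0,\infty)$ that is superharmonic on $B_R$ satisfies
\[
\sum_{y\in B_{(1-\epsilon)R}}h(y)\le|B_R|\,h(\zero).
\]
\end{lem}

\begin{proof}
Put $a=1-\epsilon/2$ and fix $n$ with $na^{-d}>n+c_H$. Let $U$ be the norm of a uniform point of the ball of radius $a$ in $\mathbb{R}^d$, independent of the walk. Let $\nu$ be the law of $X_{\tau_{UR}}$ for the walk from $\zero$. By \eqref{A1}, conditioning on $U$, the law of $X_{\tau_{UR}}/R$ converges to the uniform law on that ball. By optional stopping, $h(\zero)\ge\sum_x\nu(x)h(x)$.

Take $r=\epsilon R/4$. For large $R$, we have $B_r(x)\subset B_R$ whenever $\nu(x)>0$. Applying Lemma~\ref{lem:tele} at each such $x$ and exchanging the sums, we get
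\begin{equation}\label{eq:weights}
(n+c_H)\,h(\zero)\ge\sum_{y\in V}h(y)\sum_{k=1}^n\ \sum_{x\in B_{r_k}(y)}\frac{\nu(x)}{|B_{r_k}(x)|}.
\end{equation}
The ratios $r_k/R$ are fixed, and $|y|+r_k<aR$ for $y\in B_{(1-\epsilon)R}$. So the convergence of $\nu$ and \eqref{A2} give, uniformly in such $y$ and in $x\in B_R$,
\[
\nu\bigl(B_{r_k}(y)\bigr)=(1+o(1))\Bigl(\frac{r_k}{aR}\Bigr)^d,
\qquad
|B_{r_k}(x)|=(1+o(1))\Bigl(\frac{r_k}{R}\Bigr)^d|B_R| .
\]
Hence each $y\in B_{(1-\epsilon)R}$ has weight $(1+o(1))\,na^{-d}/|B_R|$ in \eqref{eq:weights}. This weight does not depend on $h$, and it exceeds $(n+c_H)/|B_R|$ for large $R$. Discarding the other $y$ proves the lemma.
\end{proof}

\subsection{Choice of the radius}

Lemma~\ref{lem:mean} leaves out a layer at the boundary of the ball. We avoid estimating the Green function there by letting the radius depend on $z$.

\begin{lem}\label{lem:dom}
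Let $0<\epsilon<1/3$. For all large $R$ and every $z\in B_{(1-3\epsilon)R}$, there is a radius $\rho$ with $z\in B_\rho$ such that
\[
|B_R|\,G_\rho(\zero,z)\ge(1+\epsilon)E_z[\tau_\rho]
\qquad\text{and}\qquad
E_z[\tau_\rho]\ge c_E^{-1}\epsilon^2R^2 .
\]
\end{lem}

\begin{proof}
Fix $J$ with $(1+\epsilon)^J\ge4c_E^2/\epsilon^2$, and let $\rho_j=(1-2\epsilon+j\epsilon/J)R$ for $0\le j\le J$. Since $B_{\epsilon R}(z)\subset B_{\rho_j}\subset B_{2R}(z)$, property \eqref{A3} gives
\[
c_E^{-1}\epsilon^2R^2\le E_z[\tau_{\rho_j}]\le4c_ER^2\qquad(0\le j\le J).
\]
So $E_z[\tau_{\rho_j}]\le(1+\epsilon)E_z[\tau_{\rho_{j-1}}]$ for some $j\ge1$. Take $\rho=\rho_j$, and note that $\rho_{j-1}\le(1-\epsilon/J)\rho$. By \eqref{eq:green}, and by Lemma~\ref{lem:mean} for $h=G_\rho(\cdot,z)$ with $\epsilon/J$ and $\rho$ in place of $\epsilon$ and $R$,
\[
\frac{E_z[\tau_\rho]}{1+\epsilon}\le E_z[\tau_{\rho_{j-1}}]\le\sum_{y\in B_{\rho_{j-1}}}G_\rho(y,z)\le|B_\rho|\,G_\rho(\zero,z).
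\]
Finally, $\rho\le(1-\epsilon)R$ and $(1-\epsilon)^d<(1+\epsilon)^{-2}$, so \eqref{A2} gives $(1+\epsilon)^2|B_\rho|\le|B_R|$ for large $R$.
\end{proof}

\section{Lower bound}\label{sec:lower}

All that we need about IDLA is contained in the next lemma.

\begin{lem}\label{lem:idla}
Let $f:V\to(0,1]$ be superharmonic on $V\setminus\{z\}$ and equal to $1$ outside a finite set. Then for every $N$,
\[
P\bigl(z\notin\I(N)\bigr)\le f(\zero)^N\prod_{x\in V}f(x)^{-1}.
\]
\end{lem}

\begin{proof}
Let $W_n=\mathbf{1}_{\{z\notin\I(n)\}}f(x_1)\cdots f(x_n)$, with $W_0=1$. If $z\notin\I(n-1)$, then $f$ is superharmonic on $\I(n-1)$. In that case optional stopping shows that, given the first $n-1$ walks, $f(x_n)$ has mean at most $f(\zero)$. Thus $E[W_n]\le f(\zero)E[W_{n-1}]$, and $E[W_N]\le f(\zero)^N$. On the other hand, the $x_i$ are distinct and $f\le1$, so $W_N\ge\mathbf{1}_{\{z\notin\I(N)\}}\prod_{x\in V}f(x)$.
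\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\epsilon<1/3$. Let $R$ be large, $N=|B_R|$ and $z\in B_{(1-3\epsilon)R}$, and take $\rho$ from Lemma~\ref{lem:dom}. The function $h=G_\rho(\cdot,z)/G_\rho(z,z)$ is the probability of hitting $z$ before $\tau_\rho$. Its sum is $H=E_z[\tau_\rho]/G_\rho(z,z)$. Lemmas~\ref{lem:dom} and~\ref{lem:diag} give
\[
Nh(\zero)\ge(1+\epsilon)H,\qquad H\ge\bigl(E_z[\tau_\rho]/4d\bigr)^{1/2}\ge c\epsilon R .
\]

Let $\lambda=\epsilon/(2+\epsilon)$ and $f=1-\lambda h$. This function is harmonic on $B_\rho\setminus\{z\}$ and takes its maximal value $1$ off $B_\rho$, so Lemma~\ref{lem:idla} applies. For $0\le s\le1$ we have $-\log(1-\lambda s)\le\lambda s/(1-\lambda)=\lambda(1+\epsilon/2)s$. Therefore
\[
P\bigl(z\notin\I(N)\bigr)\le\exp\bigl(-\lambda Nh(\zero)+\lambda(1+\epsilon/2)H\bigr)\le e^{-\lambda\epsilon H/2}\le e^{-c\epsilon^3R}.
\]

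There are at most $CR^d$ choices of $z$. By Borel--Cantelli, almost surely $B_{(1-3\epsilon)R}\subset\I(|B_R|)$ for all large integers $R$. By monotonicity, $B_{(1-4\epsilon)R}\subset\I(|B_R|)$ for all large real $R$. Letting $\epsilon$ tend to zero along a sequence completes the proof.
\end{proof}

\appendix
\section{Comparison with Shellef's assumptions}

The assumptions of \cite{She} are convergence of the walk from $\zero$ to an isotropic Brownian motion, convergence of the vertex density in macroscopic balls and boxes, the upper bound in \eqref{A3}, and the Harnack inequality. The last of these says that for macroscopic balls, $\max_{B_r(x)}h\le C\min_{B_r(x)}h$ whenever $h$ is non-negative and harmonic on $B_{2r}(x)$.

\begin{prop}
These assumptions imply \eqref{A1}--\eqref{A4}.
\end{prop}

\begin{proof}
Properties \eqref{A1} and \eqref{A2} follow as in Lemma~\ref{lem:A12}. The rest is standard potential theory. We first show that for macroscopic balls, with $D=B_{5r}(x)$,
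\begin{equation}\label{eq:glow}
G_D(y,z)\ge cr^{2-d}\qquad\text{for }y,z\in B_r(x).
\end{equation}
Let $g=G_D(\cdot,z)$, $\Sigma=B_{4r}(x)\setminus B_{2r}(x)$ and $M=\max_\Sigma g$. The function $g$ is harmonic on $B_r(w)$ for each $w\in\Sigma$. Since $d\ge2$ and \eqref{A2} holds, any two vertices of $\Sigma$ are linked by at most $C$ vertices of $\Sigma$ with consecutive distances below $r/2$. The Harnack inequality gives $g\ge cM$ on $\Sigma$, and the minimum principle extends this to $B_{2r}(x)$.

To bound $M$, let $\mathcal{E}(u,v)$ be the sum over edges of the product of the increments of $u$ and $v$. By \eqref{eq:green}, $\mathcal{E}(g,v)=2d\,v(z)$ when $v$ vanishes off $D$. Let $\phi$ be $(1/r)$-Lipschitz, equal to $1$ on $B_{2r+1}(x)$ and to $0$ off $B_{4r-1}(x)$. It varies only along edges inside $\Sigma$, where $g=g\wedge M$. By Cauchy--Schwarz,
\[
(2d)^2=\mathcal{E}(g\wedge M,\phi)^2\le\mathcal{E}(g,g\wedge M)\,\mathcal{E}(\phi,\phi)\le2dM\cdot Cr^{d-2}.
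\]
This proves \eqref{eq:glow}. Summing \eqref{eq:glow} over $y$, with $z=x$, gives the lower bound in \eqref{A3}.

Now let $h$ be non-negative and superharmonic on $B_{6r}(x)$. Put $\tilde h(y)=E_y[h(X_T);\,T<\tau_D]$, where $T$ is the hitting time of $B_r(x)$. Then $\tilde h\le h$ on $D$, with equality on $B_r(x)$. So $\tilde h$ is superharmonic on $B_r(x)$, harmonic on the rest of $D$, and zero off $D$. Hence $\tilde h=\sum_{z\in B_r(x)}\mu(z)G_D(\cdot,z)$ with $\mu\ge0$. The upper bound in \eqref{A3} and \eqref{eq:glow} give
\[
\sum_{y\in B_r(x)}h(y)\le\sum_z\mu(z)E_z[\tau_D]\le Cr^2\sum_z\mu(z)\le Cr^d\min_{B_r(x)}h .
\]
Since $|B_r(x)|\ge cr^d$, this is \eqref{A4} with $K=6$.
\end{proof}

\end{document}
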